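\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\Wr}{W}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Row-Column Symmetry Is the Only Obstacle\\ to Complete Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetry breaking predicate is complete if it keeps exactly one assignment from every orbit. Complete predicates of polynomial size are known for special groups, such as row interchangeability groups. Computing them efficiently for row-column symmetry would put graph isomorphism in coNP.

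We prove that row-column symmetry is the only obstacle. A \emph{minor} of a permutation group is obtained by coloring the points and letting the color-preserving subgroup act on a family of disjoint sets. If no minor is a $k\times k$ row-column group, we compute canonical forms of strings, and complete symmetry breaking predicates, in deterministic time $n^{\mathrm{poly}(k)}$. This gives a dichotomy: for every minor-closed class of groups, either both tasks take polynomial time, or string isomorphism for the class is at least as hard as graph isomorphism.

The result extends the polynomial-time algorithms of Luks and of Babai and Luks to groups with arbitrarily large alternating composition factors. It rests on a structure theorem. Up to quotients without large alternating sections, a group excluding a row-column minor is built from nested row interchangeability groups with disjoint supports.
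\end{abstract}

\section{Introduction}
A SAT solver that ignores the symmetries of its input may search equivalent assignments many times. Static symmetry breaking prevents this by adding a predicate that discards some of them~\cite{CGLR}. Ideally the predicate is \emph{complete}, so that exactly one assignment of each orbit remains.

Small complete predicates are known only for certain groups, and tools therefore search for these groups. The main example is \emph{row interchangeability}. Here the variables form a matrix whose rows can be permuted freely, and it suffices to sort the rows~\cite{Flener,BreakID}. Anders, Schweitzer and Soos~\cite{ASS} give fast algorithms for the underlying analysis: disjoint direct decompositions, natural symmetric actions and equivalent orbits. They name two further structures as future work. One is wreath products. The other is overlapping row interchangeability, as in the pigeonhole principle, where both rows and columns can be permuted.

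\bigskip
These two structures behave differently. Anders, Brenner and Rattan~\cite{ABR} construct complete predicates for automorphism groups of trees and for certain wreath products. They also show that a polynomial-time construction for row-column symmetry would put graph isomorphism in coNP. As the goal of this line of work, they propose to classify permutation groups by the complexity of breaking them.

Between the known easy groups and the known hard ones lie primitive groups of many types, and groups whose factors are linked across blocks and orbits. This raises the question: are there other sources of difficulty, or does every difficult group contain a matrix with interchangeable rows and columns?

\head{Contributions.}
We answer this question, with containment made precise by a notion of \emph{minor} (Section~\ref{sec:minors}). Minors are the groups obtained by fixing a coloring, discarding points and merging points into blocks. A group is \emph{$k$-grid-free} if none of its minors is a $k\times k$ row-column group. We prove the following.
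\begin{enumerate}
\item[\textbf{R1}] \emph{Structure} (Theorem~\ref{thm:structure}). Every $k$-grid-free group has a normal subgroup that is a disjoint direct product of \emph{row groups}, and whose quotient does not involve $\Alt(d)$, where $d=O(k^4)$. A row group permutes the rows of a matrix and applies a smaller $k$-grid-free group inside the rows.
\item[\textbf{R2}] \emph{Algorithm} (Theorem~\ref{thm:canon} and Corollary~\ref{cor:sat}). For $k$-grid-free groups of degree $n$, canonical forms of strings and complete symmetry breaking predicates can be computed in deterministic time $n^{O(k^8)}$. The predicates are CNF formulas whose auxiliary variables are determined by the original ones.
\item[\textbf{R3}] \emph{Dichotomy} (Theorem~\ref{thm:dichotomy}). A minor-closed class either is $k$-grid-free for some $k$, in which case R2 applies, or its string isomorphism problem is graph isomorphism hard. In the second case, efficient complete symmetry breaking would put graph isomorphism in coNP.
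\end{enumerate}
Thus R2 covers every minor-closed class that can be covered without progress on graph isomorphism itself. By R1, the structures sought in~\cite{ASS} account for all large alternating sections of these groups, once nesting is allowed. The proofs rely on the classification of finite simple groups. We make no attempt to optimize the exponent.

\section{Preliminaries and Related Work}\label{sec:prelim}

\head{Permutation Groups.}
Groups are finite and act on the right. Permutation groups $G\le\Sym(\Omega)$ are given by generators, and $n=|\Omega|$. We write $[m]=\{1,\dots,m\}$. The \emph{giants} of degree $m$ are $\Alt(m)$ and $\Sym(m)$ in their natural action. A \emph{disjoint} direct product is one whose factors have disjoint supports.

An element $(h_1,\dots,h_m;\sigma)$ of $\Sym(B)\wr\Sym(m)$ maps $(b,i)\in B\times[m]$ to $(b^{h_i},i^\sigma)$. We call the sets $B\times\{i\}$ \emph{rows} and the $h_i$ \emph{coordinates}. An element is \emph{rigid} if all its coordinates are trivial, and we then identify it with $\sigma$. Row interchangeability is the group of rigid permutations.

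A group \emph{involves} $\Alt(d)$ if $\Alt(d)$ is a quotient of one of its subgroups. For $d\ge5$, let $\Gamma_d$ be the class of groups that do not involve $\Alt(d)$. It is closed under subgroups, quotients and extensions.

We use the standard polynomial-time algorithms for permutation groups~\cite{Seress,KaLu}. They compute orbits, blocks, pointwise stabilizers, preimages and lexicographically least elements of cosets. For $R\trianglelefteq G$ and $S\le G$, they also compute $S\cap R$ and write a given element of $SR$ as a product. Sylow subgroups can be found and conjugated to one another in polynomial time~\cite{Kantor}.

\head{Canonical Forms.}
A \emph{string}, or \emph{coloring}, is a map from $\Omega$ to an ordered alphabet. \emph{String isomorphism} asks whether two strings lie in the same $G$-orbit. To \emph{canonize} an object $y$ under $G$ means to compute
\begin{itemize}
\item an object $y^*\in y^G$ that depends only on $G$ and the orbit $y^G$,
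\item an element $g\in G$ with $y^g=y^*$, and generators of the stabilizer $G_{y^*}$.
\end{itemize}
Having canonized $y$, we have also canonized every known image $y^h$ with $h\in G$.

Domains are ordered, and we store each group by the lexicographically least transversals along its chain of point stabilizers. Choices made by a deterministic algorithm then depend only on the group, and not on the generators supplied (compare~\cite{SW}). Running times omit the polynomial cost of reading the input.

\begin{fact}[\cite{BCP}, {\cite[Theorem~1.4]{LSh}}, \cite{BL}]\label{f:luks}
Primitive groups in $\Gamma_d$ of degree $n$ have order $n^{O(d)}$. Strings can be canonized under any permutation group in $\Gamma_d$ in time $n^{O(d)}$.
\end{fact}

\head{SAT and Symmetries.}
A symmetry group $G$ of a formula permutes its literals and commutes with negation. An assignment is a binary string on the literals. A \emph{complete predicate} for $G$ is a CNF formula, possibly with auxiliary variables, such that exactly one assignment in each $G$-orbit extends to a satisfying one.

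\head{Related Work.}
The algorithm of Fact~\ref{f:luks} is the canonical version of Luks's algorithm~\cite{Luks}. Miller~\cite{Miller} extended Luks's method to hypergraphs, and Schweitzer and Wiebking~\cite{SW} developed canonization for sets of cosets. Our Lemma~\ref{lem:sets} is an instance of their method.

For arbitrary groups, Babai gives quasipolynomial algorithms for string isomorphism and canonization~\cite{Babai16,Babai19}. Improving on~\cite{GNS}, Hajiaghayi and JafariRaviz~\cite{HJ} solve string isomorphism in time $n^{O(\log n)}$, and in time $n^{O(\log d)}$ if all composition factors embed in $\Sym(d)$. These bounds are not polynomial when the alternating factors are unbounded.

We borrow the notion of affected points from~\cite{Babai16}. Lemma~\ref{lem:unaffected} has the conclusion of Babai's Unaffected Stabilizer Theorem, which needs an alternating quotient of degree greater than $2+\log_2 n$. We replace that hypothesis by grid-freeness and obtain a threshold independent of $n$. A normal form for rows like that of Lemma~\ref{lem:normalform} is used in~\cite{HJ}, for alternating actions whose degree is large in terms of $n$. The search for subsets with highly transitive stabilizers in Section~\ref{sec:primitive} resembles the method of~\cite{GLS}. Our terminology is modeled on the excluded grid theorem for graphs~\cite{RS}.

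\section{Minors of Permutation Groups}\label{sec:minors}
We first say what it means for a group to contain row-column symmetry. Subgroups are the wrong notion, because $\Sym(n)$ is easy to break and contains every group of degree $n$.

\begin{definition}
Let $\chi$ be a coloring of $\Omega$, and let $G_\chi$ be its stabilizer in $G$. Let $\mathcal B$ be a $G_\chi$-invariant family of pairwise disjoint nonempty subsets of $\Omega$. The permutation group induced by $G_\chi$ on $\mathcal B$ is a \emph{minor} of $G$.
\end{definition}

Pointwise stabilizers, set stabilizers, actions on orbits and actions on blocks are minors. A minor of a minor is a minor, since colorings of $\mathcal B$ and subsets of $\mathcal B$ can be pulled back to $\Omega$.

String isomorphism for a minor reduces to string isomorphism for the group. Given a string on $\mathcal B$, label each point by its color and by the letter of the set containing it, if there is one. In the setting of~\cite{ASS}, where $G$ is the automorphism group of a graph, passing to $G_\chi$ amounts to recoloring that graph.

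\begin{definition}
An $\ell\times\ell'$ \emph{grid group} is a group between $\Alt(\ell)\times\Alt(\ell')$ and $\Sym(\ell)\times\Sym(\ell')$, acting on $[\ell]\times[\ell']$. A group is \emph{$k$-grid-free} if none of its minors is a $k\times k$ grid group.
\end{definition}

From now on, $k\ge5$. If $\ell,\ell'\ge k$, an $\ell\times\ell'$ grid group has a $k\times k$ grid minor, obtained by fixing the surplus rows and columns. We also use the following observation.
\begin{itemize}
\item[$(\ast)$] Let $\ell,\ell'\geq5$. A subgroup of $\Sym(\ell)\times\Sym(\ell')$ that contains $1\times\Alt(\ell')$ and projects onto a giant in the first factor is a grid group.
\end{itemize}
Indeed, its derived subgroup lies in $\Alt(\ell)\times\Alt(\ell')$ and projects onto $\Alt(\ell)$.

\head{Illustrative Examples.}
The familiar easy groups are grid-free.

\begin{lemma}\label{lem:examples}
Row interchangeability groups are $k$-grid-free. The $k$-grid-free groups are closed under disjoint direct products and imprimitive wreath products. If $R\trianglelefteq G$ is $k$-grid-free and $G/R\in\Gamma_k$, then $G$ is $k$-grid-free.
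\end{lemma}
\begin{proof}
Grid groups are transitive. So in a grid minor we may intersect the sets of $\mathcal B$ with one orbit of $G_\chi$ and obtain a block system on that orbit. This settles disjoint direct products. It also settles row interchangeability, where $G_\chi$ induces a symmetric group on each orbit.

In a wreath product, $G_\chi$ induces on each orbit a wreath product $A\wr A'$ of transitive minors of the two factors. A block that meets two fibers is a union of fibers. Hence the action on a block system is either a minor of $A'$ or has the form $A''\wr A'$ for a minor $A''$ of $A$. If both $A''$ and $A'$ have degree greater than one, some nontrivial element is supported in a single nontrivial block. This cannot happen in a grid group, whose nontrivial blocks are its rows and columns.

Finally, suppose that $G_\chi$ induces a $k\times k$ grid group. Then $R_\chi$ induces a normal subgroup of it with quotient in $\Gamma_k$, and such a subgroup contains $\Alt(k)\times\Alt(k)$.
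\end{proof}

In particular, all groups in $\Gamma_k$ and all automorphism groups of trees are $k$-grid-free. Our running example $G_E$ acts on $m$ necklaces of equal length. It may permute the necklaces, rotate each one independently, and reflect all of them simultaneously. It has a wreath product of a cyclic group and $\Sym(m)$ as a subgroup of index two, so it is $5$-grid-free.

\section{Natural Symmetric Actions without Grids}\label{sec:giants}
We show that in a grid-free group, every large natural symmetric action comes from rigid row permutations. The arguments of this section are elementary.

A \emph{giant action} of degree $m$ is an action $\varphi\colon G\to\Sym(m)$ on an invariant family of $m$ disjoint nonempty subsets of $\Omega$, such that $\varphi(G)$ is a giant. A point $\omega\in\Omega$ is \emph{unaffected} if $\varphi(G_\omega)$ is a giant, and \emph{affected} otherwise.

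\head{Affected Points.}
The first lemma adapts an argument of Bochert~\cite{Bochert}.

\begin{lemma}\label{lem:bochert}
Let $U\le\Sym(m)$ with $m\ge8k^2$. Then $U$ contains $\Alt([m]\setminus\{i\})$ for some $i$, or there are disjoint $k$-sets $S,S'\subseteq[m]$ such that $U\cap(\Sym(S)\times\Sym(S'))$ fixes a point of $S$ and a point of $S'$.
\end{lemma}
\begin{proof}
Join two points if some $3$-cycle in $U$ moves both. The group $U$ permutes the connected components, and it contains $\Alt(C)$ for each component $C$.

Suppose that some component $C$ has more than $2k$ points. If $|C|\ge m-1$, we are done. Otherwise, choose distinct $s,s'\notin C$. Extend $\{s\}$ and $\{s'\}$ to disjoint $k$-sets $S$ and $S'$ using points of $C$. An element of $U\cap(\Sym(S)\times\Sym(S'))$ fixes a point of $C$. It therefore preserves $C$ and fixes $s$ and $s'$.

Now suppose that all components have at most $2k$ points. Let $I$ contain one point from each, so that $|I|\ge4k$ and $I$ supports no $3$-cycle of $U$. Let $J\subseteq I$ be a largest set that supports no nontrivial element of $U$. If $|J|\ge2k$, choose $S$ and $S'$ inside $J$.

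Otherwise $|I\setminus J|>|J|$, so $I\setminus J$ supports some $1\ne g\in U$. Let $\alpha$ be a point moved by $g$. Then $J\cup\{\alpha\}$ supports some $1\ne h\in U$, and $h$ must move $\alpha$. The supports of $g$ and $h$ meet only in $\alpha$. Hence $[g,h]$ is a $3$-cycle supported in $I$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:oneindex}
Let $G$ be $k$-grid-free, with a giant action $\varphi$ of degree $m\ge8k^2$. If $\omega$ is affected, then $\varphi(G_\omega)$ fixes exactly one index $i$ and contains $\Alt([m]\setminus\{i\})$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:bochert} to $U=\varphi(G_\omega)$. The first outcome gives the claim, since $U$ is not a giant.

In the second outcome, let $Y=\varphi^{-1}(\Sym(S)\times\Sym(S'))$. This is the stabilizer of a coloring: give one color to the sets indexed by $S$, another to those indexed by $S'$, and a separate color to each remaining set. The group $Y_\omega$ fixes some $(s,s')\in S\times S'$. So $\omega^y\mapsto(s,s')^{\varphi(y)}$ is a well-defined equivariant map from $\omega^Y$ onto $S\times S'$. On its fibers, $Y$ induces a $k\times k$ grid group, a contradiction.
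\end{proof}

\head{Unaffected Points.}
Next we show that all unaffected points can be fixed at once.

\begin{lemma}\label{lem:unaffected}
Let $G$ be $k$-grid-free, with a giant action $\varphi$ of degree $m\ge8k^2+1$. Then $\varphi$ maps the pointwise stabilizer of the set $\Omega_0$ of unaffected points onto a giant.
\end{lemma}
\begin{proof}
It suffices to show that $\varphi(G_{\alpha\beta})$ is a giant for all $\alpha,\beta\in\Omega_0$. Then every point of $\Omega_0$ is still unaffected for the $k$-grid-free group $G_\alpha$, and we can fix the points one at a time.

Apply Lemma~\ref{lem:oneindex} to $G_\alpha$ and $\beta$. Either $\varphi(G_{\alpha\beta})$ is a giant, or it fixes exactly one index $i$. In the second case we give the pair $\{\alpha,\beta\}$ the \emph{label} $i$.

We claim that if $\{\alpha,\beta\}$ has label $i$ and $\{\alpha,\gamma\}$ has label $j\ne i$, then $\{\beta,\gamma\}$ has label $i$ or $j$. The group $\varphi(G_{\alpha\beta\gamma})$ fixes $i$ and $j$. Lemma~\ref{lem:oneindex}, applied to the giant action of $G_{\alpha\beta}$ on $[m]\setminus\{i\}$, shows that it contains $\Alt([m]\setminus\{i,j\})$. So $\{\beta,\gamma\}$ has no label other than $i$ or $j$. If it were unlabeled, Lemma~\ref{lem:oneindex} applied to $G_{\beta\gamma}$ would show that $\varphi(G_{\alpha\beta\gamma})$ fixes at most one index. This proves the claim.

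For $\alpha\in\Omega_0$, let $L_i(\alpha)$ be the set of $\beta\in\Omega_0$ such that $\{\alpha,\beta\}$ has label $i$. The group $G_\alpha$ is transitive on $[m]$, so $|L_i(\alpha)|$ does not depend on $i$. Choose $\alpha$ to maximize this number $D$, and suppose that $D>0$.

There are $m(m-1)D^2$ ordered pairs $(\beta,\gamma)$ with $\beta\in L_i(\alpha)$ and $\gamma\in L_j(\alpha)$ for some $i\ne j$. For each of them, $\gamma\in L_i(\beta)$ or $\beta\in L_j(\gamma)$. By the maximality of $D$, each alternative holds for at most $mD\cdot D$ pairs. Hence $m-1\le2$, a contradiction.
\end{proof}

\head{Rigid Rows.}
For the rest of the paper, set
\[a=8k^2+2.\]
Let $\Omega_i$ be the set of affected points whose stabilizer fixes the index $i$. It contains the $i$-th set of the family, and $G$ permutes $\Omega_1,\dots,\Omega_m$ according to $\varphi$.

\begin{lemma}\label{lem:rigid}
Let $G$ be $k$-grid-free, with a giant action of degree $m\ge a$. The set of affected points can be identified with $B\times[m]$, with rows $\Omega_1,\dots,\Omega_m$, so that $G$ contains the rigid $\Alt(m)$, acting trivially on all unaffected points.
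\end{lemma}
\begin{proof}
Let $G_i$ be the stabilizer of the index $i$. It has a giant action on $[m]\setminus\{i\}$, for which all points of $\Omega_0\cup\Omega_i$ are unaffected. By Lemma~\ref{lem:unaffected}, the pointwise stabilizer $Z_i\trianglelefteq G_i$ of $\Omega_0\cup\Omega_i$ induces a giant on $[m]\setminus\{i\}$.

Let $T\subsetneq[m]$ with $|T|\ge5$, and let $M=\bigcap_{i\notin T}G_i$. For $i\notin T$, the group $Z_i\cap M$ is normal in $M$ and its image contains $\Alt(T)$. The intersection of two normal subgroups contains their commutator, and $\Alt(T)$ is perfect. So the image of $\bigcap_{i\notin T}Z_i$ contains $\Alt(T)$. In other words, every even permutation of $T$ is induced by an element supported in the rows indexed by $T$.

Take $g$ supported in rows $1,\dots,5$ and $g'$ supported in rows $1,6,7,8,9$, both moving row $1$. Their supports meet exactly in $\Omega_1$. Hence $[g,g']$ is a product of $3$-cycles on the sets $\{\omega,\omega^g,\omega^{g'}\}$ with $\omega\in\Omega_1$. After conjugation, we obtain an element $c$ of order three that is supported in the first three rows and maps $\Omega_1\to\Omega_2\to\Omega_3$.

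For each $i\ge3$, conjugate $c$ by an element that is supported in rows $3,\dots,m$ and maps row $3$ to row $i$. The resulting elements $c_i$ all agree with $c$ on $\Omega_1$. Identify $\Omega_1$ with $\Omega_2$ through $c$, and $\Omega_2$ with $\Omega_i$ through $c_i$. Then $c_i$ is the rigid $3$-cycle $(1,2,i)$, and these elements generate $\Alt(m)$.
\end{proof}

\section{Primitive Groups}\label{sec:primitive}
We now show that a grid-free primitive group is a giant or lies in $\Gamma_d$. We use three consequences of the classification of finite simple groups.

\begin{fact}[{\cite[Theorem~2]{LSa}}]\label{f:mindeg}
Let $P$ be primitive of degree $n$. Then every nontrivial element moves at least $n/3$ points, unless $\Alt(s)^r\le P\le\Sym(s)\wr\Sym(r)$ acts on the $r$-tuples of $t$-subsets of $[s]$, where $s\ge5$, $r\geq 1$ and $1\le t\le s/2$. If $P$ is not a giant, every nontrivial element moves at least $2(\sqrt n-1)$ points.
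\end{fact}

\begin{fact}[see {\cite[Chapter~5]{KL}}]\label{f:simple}
There is a constant $c_0$ with the following properties. A simple group that involves $\Alt(d)$, with $d\ge c_0$, is alternating of degree at least $d$ or classical of dimension at least $d/c_0$. A simple classical group of dimension $D\ge c_0$ has no proper subgroup of index less than $2^{D/2}$.
\end{fact}

An almost simple classical group is in a \emph{subspace action} if it acts on an orbit of one of the following objects in its natural module:
\begin{itemize}
\item in the linear case, subspaces, or pairs of nested or complementary subspaces;
\item totally singular or nondegenerate subspaces, or nonsingular $1$-spaces of an orthogonal space in characteristic two;
\item in the symplectic case in characteristic two, quadratic forms polarizing to the given form.
\end{itemize}

\begin{fact}[{\cite[Theorem~$(\star)$]{LSh}}]\label{f:fpr}
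There is a constant $\varepsilon>0$ with the following property. If $P$ is an almost simple classical group in a primitive action that is not a subspace action, then each $x\in P$ of prime order fixes less than a fraction $|x^P|^{-\varepsilon}$ of the points.
\end{fact}

\head{Sections to Minors.}
The main step turns an abstract alternating section into a giant action.

\begin{lemma}\label{lem:giantminor}
There is a constant $c_1\geq1$ such that, for $d\ge c_1a^2$, every permutation group that involves $\Alt(d)$ has a giant of degree $a$ as a minor.
\end{lemma}
\begin{proof}
Choose a minor $P\le\Sym(\Omega)$ of least degree $n$ that involves $\Alt(d)$.

Every subgroup of $P$ that involves $\Alt(d)$ is transitive. Otherwise, color the points by its orbits. The stabilizer of this coloring involves $\Alt(d)$, and so does its action on some orbit, contradicting minimality. It follows that $P$ is primitive: for a nontrivial block system the kernel is intransitive, so the action on the blocks would involve $\Alt(d)$.

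Let $M$ be a minimal normal subgroup of $P$. Since $P=MP_\omega$ and $P_\omega\in\Gamma_d$, the group $M$ involves $\Alt(d)$. So its simple direct factors involve $\Alt(d)$ and are transitive. Let $T$ be one of them, and let $Z$ be its centralizer in $P$. If $Z\ne1$, then $Z$ is transitive, because it either contains another factor or is normal in $P$. But then $(TZ)_\omega$ maps onto $TZ/Z\cong T$ and involves $\Alt(d)$, which is impossible. Hence $P$ is almost simple with socle $T$.

We give two sufficient conditions for the desired minor. In both, $A\le T$ is isomorphic to $\Alt(a)$, and $A_0\cong\Alt(a-1)$ is a point stabilizer for the natural action of $A$.

\emph{Condition 1: every nontrivial element of $P$ fixes fewer than $n/|A|$ points.} Color $\Omega$ by the orbits of $A$. If $g\in P$ preserves this coloring, every point is fixed by $gh^{-1}$ for some $h\in A$. One of these elements fixes at least $n/|A|$ points, so $g\in A$. Thus $A$ is the stabilizer of the coloring. Moreover, some point is fixed by no nontrivial element of $A$. On its orbit, the cosets of $A_0$ give a giant action of degree $a$.

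\emph{Condition 2: $A$ fixes a point $\omega$, and $T=\langle A,E\rangle$ for a subgroup $E$ that centralizes $A_0$.} The $E$-conjugates of $A$ generate a normal subgroup of $T$, so they generate $T$ and do not all fix $\omega$. Hence $A$ does not fix $\omega^g$ for some $g\in E$, although $A_0$ does. The $A$-orbit of $\omega^g$ is therefore a natural orbit of size $a$. Its set stabilizer in $P$ induces a giant on it.

By Fact~\ref{f:simple}, two cases remain. We take $c_1$ large enough for the estimates in both.

\emph{Case 1: $T=\Alt(m)$ with $m\ge d$.} Let $H=P_\omega$, viewed as a subgroup of $\Sym(m)$. If $H$ is not primitive on $[m]$, it is the stabilizer in $P$ of a subset or of a partition into equal parts. Then $H$ contains a group $A$ that rigidly permutes disjoint sets $X_1,\dots,X_a$ and fixes a remainder $Y$ with $|Y|\ge3$ pointwise. We can take the $X_i$ to be single points on one side of the subset, single points in one large part, or whole parts. The groups $\Alt(X_i\cup Y)$ generate $T$, so Condition~2 holds with $E=\Alt(X_a\cup Y)$.

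If $H$ is primitive on $[m]$, it is not a giant. By Fact~\ref{f:mindeg}, its nontrivial elements move more than $4(a+1)$ points of $[m]$. Let $1\ne x\in P$. For each $y\in x^P\cap H$, choose a set $S$ of $a+1$ points with $S\cap S^y=\emptyset$, by taking alternate points on the cycles of $y$. No nontrivial element of $\Alt(S)$ commutes with $y$. So $y$ has $(a+1)!/2$ conjugates under $\Alt(S)$, each differing from $y$ in at most $2(a+1)$ points. Distinct elements of $H$ differ in more than $4(a+1)$ points, so distinct $y$ give disjoint sets of conjugates. The fraction of $\Omega$ fixed by $x$ is thus
\[\frac{|x^P\cap H|}{|x^P|}\le\frac{2}{(a+1)!}<\frac1{|\Alt(a)|}.\]
Condition~1 holds for any $A\cong\Alt(a)$ in $T$.

\emph{Case 2: $T$ is classical of dimension $D\ge d/c_0$.} Write the natural module as $X_1\perp\dots\perp X_a\perp Y$, where the $X_i$ are hyperbolic planes with chosen hyperbolic bases. In the linear case, use a direct sum with one basis vector for each $X_i$. Even permutations of these bases form a perfect group without nontrivial scalars, and so give a subgroup $A\cong\Alt(a)$ of $T$.

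If the action is not a subspace action, Facts~\ref{f:simple} and~\ref{f:fpr} apply to a power of prime order of any nontrivial element. They bound its fraction of fixed points by $2^{-\varepsilon D/2}<1/|A|$. So Condition~1 holds.

In a subspace action, we can choose the decomposition so that $A$ fixes a given point.
\begin{itemize}
\item In the linear case, take a basis adapted to the subspace or pair. Use $a$ basis vectors that lie in the same members of it.
\item A totally singular subspace is spanned by $e_1,\dots,e_t$ in a suitable maximal system of orthogonal hyperbolic pairs $(e_i,f_i)$. Use $a$ pairs with all indices at most $t$, or all greater than $t$.
\item For a nondegenerate subspace $U$, use planes in the larger of $U$ and $U^\perp$. For a nonsingular $1$-space, use planes perpendicular to a nondegenerate plane containing it.
\item For a quadratic form, use planes that are hyperbolic for this form.
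\end{itemize}
Let $E$ be the image in $T$ of the quasisimple classical group on $X_a\perp Y$. It centralizes the stabilizer $A_0$ of $X_a$. Extend the chosen bases to a standard basis. The $A$-conjugates of $E$ contain all root subgroups except those linking two different summands $X_i$ and $X_j$. The latter are generated by commutators of root subgroups linking $X_i$ and $X_j$ to $Y$. Hence $\langle A,E\rangle=T$, and Condition~2 holds.
\end{proof}

For the rest of the paper, set
\[d=\lceil c_1a^2\rceil=O(k^4).\]

\begin{theorem}\label{thm:primitive}
A primitive $k$-grid-free group lies in $\Gamma_d$ or is a giant of degree at least $d$.
\end{theorem}
\begin{proof}
Let $P$ be such a group, of degree $n$, and suppose that it involves $\Alt(d)$. By Lemma~\ref{lem:giantminor}, the stabilizer of some coloring has a giant action of degree $a$. By Lemma~\ref{lem:rigid}, it contains a rigid $3$-cycle of rows, which moves at most $3n/a<n/3$ points. So $P$ is one of the exceptions in Fact~\ref{f:mindeg}, with parameters $s,t,r$.

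Every nontrivial element of $P$ moves at least $n/s$ points. Indeed, if it permutes the $r$ coordinates nontrivially, it fixes at most $n/\binom st$ points. Otherwise it maps some $i\in[s]$ to $j\ne i$ in some coordinate. It then moves all tuples whose set in this coordinate contains $i$ but not $j$, and these form a fraction $\frac{t(s-t)}{s(s-1)}\ge\frac1s$. Hence $s\ge a/3\ge8k$.

Suppose that $(t,r)\ne(1,1)$. Choose disjoint $S,S'\subseteq[s]$ of sizes $k$ and $k+1$. For $(i,j)\in S\times S'$, define a point as follows, where $C$ is a fixed set disjoint from $S\cup S'$.
\begin{itemize}
\item If $t\ge2$, its first coordinate is $C\cup\{i,j\}$, with $|C|=t-2$.
\item If $t=1$, its first two coordinates are $\{i\}$ and $\{j\}$.
\end{itemize}
All other coordinates are constant. Let $\Delta$ be the set of these points. Its stabilizer induces at least $\Alt(S)\times\Alt(S')$ on $\Delta$.

Call two tuples adjacent if they differ in exactly one coordinate and the two sets there share $t-1$ elements. The group $P$ preserves this graph. On $\Delta$ it is the $k\times(k+1)$ rook's graph, whose automorphism group is $\Sym(S)\times\Sym(S')$. So the stabilizer of $\Delta$ induces a grid group, a contradiction. Thus $t=r=1$ and $P$ is a giant. Its degree is at least $d$ because it involves $\Alt(d)$.
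\end{proof}

\section{Decomposition into Row Groups}\label{sec:structure}
We turn to arbitrary grid-free groups. For $N\trianglelefteq H\le\Sym(B)$, define
\begin{align*}
\Row(N,m)&=\{(h_1,\dots,h_m;\sigma)\in N\wr\Alt(m)\mid h_1\cdots h_m\in[N,N]\},\\
\Wr(H,N,m)&=\{(h_1,\dots,h_m;\sigma)\in H\wr\Sym(m)\mid h_1N=\dots=h_mN\}.
\end{align*}
We call $\Row(N,m)$ a \emph{row group}. For $N=1$, it is the even part of row interchangeability. In $\Wr(H,N,m)$, the group $N$ acts independently in each row, while $H/N$ acts on all rows together. Our running example is $G_E=\Wr(H,N,m)$, where $H$ is dihedral and $N$ consists of the rotations.

The row group is normal in $\Wr(H,N,m)$, and
\begin{equation}\label{eq:quotients}
\Wr(H,N,m)/(N\wr\Sym(m))\cong H/N,\qquad (N\wr\Sym(m))/\Row(N,m)\cong N/[N,N]\times\mathbb Z_2 .
\end{equation}

\head{A Single Matrix.}
Rigid row permutations force a group to lie between two groups of this form.

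\begin{lemma}\label{lem:normalform}
Let $m\ge5$, and let $G\le\Sym(B)\wr\Sym(m)$ contain the rigid $\Alt(m)$. There are minors $N\trianglelefteq H\le\Sym(B)$ of $G$ such that
\[\Row(N,m)\le G\le\Wr(H,N,m).\]
Moreover, $\Row(N,m)$ is the normal closure of $\Alt(m)$ in $G$, and $H$ is the group induced on the first row by its stabilizer.
\end{lemma}
\begin{proof}
Define $H$ as stated. Multiplying by rigid permutations on both sides shows that all coordinates of all elements of $G$ lie in $H$.

Let $K$ be the kernel of the action on the rows. For $i\ne j$, let $N$ consist of the $i$-th coordinates of those elements of $K$ whose $j$-th coordinate is trivial. Since $\Alt(m)$ is $2$-transitive, $N$ does not depend on $i$ and $j$. It is a minor of $G$. Conjugating by the stabilizer of the first row shows that $N\trianglelefteq H$.

For $g=(h_1,\dots,h_m;\sigma)\in G$ and a rigid $3$-cycle $\tau$, put
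\[u(g,\tau)=\tau\, g\,(\sigma^{-1}\tau\sigma)^{-1}g^{-1}.\]
This element lies in $K$ and in the normal closure of $\Alt(m)$. Its $i$-th coordinate is $h_{i^\tau}h_i^{-1}$, which is trivial whenever $\tau$ fixes $i$. Hence $h_jh_i^{-1}\in N$ for all $i,j$, and $G\le\Wr(H,N,m)$.

Let $\nu\in N$, and choose $g\in K$ with $h_1=1$ and $h_2=\nu$. Then $u=u(g,(1,2,3))$ has first coordinate $\nu$ and is trivial outside the first three rows. So $u(u,(1,4,5))$ has first coordinate $\nu^{-1}$, fifth coordinate $\nu$, and no other nontrivial coordinate. Conjugation by $\Alt(m)$ moves these two entries to any two positions.

Commutators of such elements sharing one position generate $[N,N]^m$. Modulo $[N,N]^m$, the elements themselves generate all tuples with trivial product. So the normal closure of $\Alt(m)$ contains $\Row(N,m)$. Equality holds because $\Row(N,m)$ is normal in $G$.
\end{proof}

\begin{lemma}\label{lem:diagonal}
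In Lemma~\ref{lem:normalform}, if $G$ is $k$-grid-free and $m>k$, then $H/N\in\Gamma_d$.
\end{lemma}
\begin{proof}
Suppose not. Choose a coloring $\chi$ of $B$ such that $M=H_\chi$ is minimal subject to $M/N_\chi\notin\Gamma_d$. Take a primitive action of $M$ on blocks $C_1,\dots,C_e$ of some orbit, with $e\geq 2$, and let $M_1$ be its kernel.

The group $M_1$ is a smaller stabilizer of a coloring, so $M_1/(M_1\cap N)\in\Gamma_d$. Hence $M/(M_1N_\chi)$ involves $\Alt(d)$. By Theorem~\ref{thm:primitive}, $M$ acts on the blocks as a giant, and $e\ge d$. The image of $N_\chi$ is a normal subgroup whose quotient involves $\Alt(d)$, so this image is trivial.

Give the first row a new color, and color every other row by $\chi$. In an element of $G$ that preserves this coloring, $h_2,\dots,h_m$ lie in $M$ and agree modulo $N\cap M=N_\chi$. So they all induce the same permutation of the blocks. The stabilizer therefore acts on the sets $C_j\times\{i\}$, with $i\ge2$, as a subgroup $X$ of $\Sym(e)\times\Sym(m-1)$. It contains $1\times\Alt(m-1)$.

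Let $h\in M$. Some element of $G$ preserves the first row and has first coordinate $h$. All its coordinates lie in $hN$. We can multiply it by an element of $\Row(N,m)$ so that $h_2=\dots=h_m=h$, using the first coordinate to satisfy the product condition. Thus $X$ projects onto a giant of degree $e$. By $(\ast)$ it is a grid group, a contradiction.
\end{proof}

\head{Disjoint Matrices.}
It remains to show that different matrices cannot overlap unless they are nested. This yields the structure theorem.

\begin{theorem}\label{thm:structure}
Let $G$ be $k$-grid-free. There are pairwise disjoint sets $\Sigma_1,\dots,\Sigma_r\subseteq\Omega$, with $r\ge0$, that are permuted by $G$. They have identifications $\Sigma_j=B_j\times[m_j]$ with $m_j\ge d$, and there are minors $N_j\trianglelefteq H_j\le\Sym(B_j)$ of $G$ with $H_j/N_j\in\Gamma_d$, such that the following hold.
\begin{enumerate}
\item If $g\in G$ maps $\Sigma_i$ to $\Sigma_j$, then $(B_i,m_i,H_i,N_i)=(B_j,m_j,H_j,N_j)$, and $g$ induces an element of $W_j=\Wr(H_j,N_j,m_j)$ under the identifications.
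\item Let $R_j=\Row(N_j,m_j)$ act on $\Sigma_j$ and trivially elsewhere. Then $R=R_1\times\dots\times R_r$ is a normal subgroup of $G$, and $G/R\in\Gamma_d$.
\end{enumerate}
Given $G$ and $k$, these data can be computed in time polynomial in $n$, with an exponent independent of $k$.
\end{theorem}
\begin{proof}
On each orbit, choose a maximal chain of block systems. The stabilizer of a block acts primitively on its children in the chain, so Theorem~\ref{thm:primitive} applies to this action. Descend each chain from the whole orbit, and stop when the next action is a giant of degree at least $d$ or the blocks are singletons. Let $K$ be the kernel of the action of $G$ on all blocks at which we stopped. It is the stabilizer of a coloring, and $G/K\in\Gamma_d$.

Let $C$ be one of these blocks with $|C|>1$. Since $G_C/K\in\Gamma_d$, the group $K$ still has a giant action $\varphi_C$ on the children of $C$. Let $\Sigma_C\supseteq C$ be the set of points affected for $K$ and $\varphi_C$, divided into rows as in Lemma~\ref{lem:rigid}.

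Suppose that $\omega\in\Sigma_C\cap\Sigma_{C'}$. Then $K_\omega$ fixes a child of $C$ and a child of $C'$. Consider the image of $K$ under $(\varphi_C,\varphi_{C'})$. If it meets one of the two direct factors nontrivially, it contains the alternating group of that factor, so it is a grid group by $(\ast)$. The orbit $\omega^K$ maps equivariantly onto the grid, which gives a forbidden minor. So the image is the graph of an isomorphism between two giants. Their degrees exceed six, so the two actions are equivalent. Hence $\Sigma_C=\Sigma_{C'}$, with the same rows.

Let $\Sigma_1,\dots,\Sigma_r$ be the distinct sets $\Sigma_C$. They are pairwise disjoint, $G$ permutes them together with their rows, and $K$ fixes every point outside them.

Pick one $\Sigma_j$ from each $G$-orbit of these sets. By Lemma~\ref{lem:rigid}, $K$ contains a rigid $\Alt(m_j)$ supported in $\Sigma_j$. Apply Lemmas~\ref{lem:normalform} and~\ref{lem:diagonal} to the group induced on $\Sigma_j$ by its stabilizer in $G$. This gives $H_j$ and $N_j$. The elements of $G$ supported in $\Sigma_j$ form a normal subgroup of that stabilizer. They therefore include the normal closure $R_j$ of $\Alt(m_j)$.

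Transport these data to the other sets by elements of $G$. Then (1) holds, and $G$ contains and permutes the groups $R_j$. Finally, $K/(K\cap R)$ embeds in $\prod_jW_j/R_j$, which lies in $\Gamma_d$ by~\eqref{eq:quotients}. Hence $G/R\in\Gamma_d$.

The construction needs only block systems, group orders, pointwise stabilizers and preimages. In particular, the elements used in Lemma~\ref{lem:rigid} are found in pointwise stabilizers of unions of rows.
\end{proof}

\section{Canonical Forms}\label{sec:canon}
We now turn the decomposition into an algorithm. We use three standard rules.
\begin{itemize}
\item[(a)] \emph{Images.} If $\pi$ is an equivariant map, we may first canonize $\pi(y)$ and apply the element found. It remains to canonize the result under the stabilizer of the canonical image.
\item[(b)] \emph{Cosets.} If $G=\bigcup_ig_iK$, we may canonize each $y^{g_i}$ under $K$ and take the least result. The branches attaining this result supply generators for its stabilizer.
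\item[(c)] \emph{Normal subgroups.} Let $R\trianglelefteq G$, and suppose that $y=(y^*)^f$ has been canonized under $G$. The orbit $y^R$ is encoded by $y^*$ and the coset $G_{y^*}Rf$. If $f_0$ is the least element of this coset, then $(y^*)^{f_0}$ is a canonical form of $y$ under $R$, with stabilizer $R\cap(G_{y^*})^{f_0}$.

Conversely, we can canonize $y$ under $G$ by first canonizing the orbit $y^R$ under $G$, and then canonizing the resulting image of $y$ under $R$. To obtain the stabilizer, we correct each generator of the stabilizer of the orbit by an element of $R$, and add the stabilizer in $R$.
\end{itemize}

\subsection{Quotients without Large Alternating Sections}
Sorting the rows does not suffice, because $H/N$ changes all rows at once. We need to canonize a multiset of $N$-orbits. We first treat the case $H\in\Gamma_d$, following the method of~\cite{Miller,SW}.

\begin{lemma}\label{lem:sets}
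Let $N\trianglelefteq H\le\Sym(\Omega)$ with $H\in\Gamma_d$. Let $\mathcal X$ be a union of $t\ge1$ orbits of $N$ on strings, given by representatives. Then $\mathcal X$ can be canonized under $H$ in time $(n+t)^{O(d^2)}$.
\end{lemma}
\begin{proof}
We encode $\mathcal X$ by the sorted list of canonical forms of its $N$-orbits, using Fact~\ref{f:luks}. Let $e=O(d)$ be the exponent in the order bound of that fact. For $n=1$ there is nothing to do.

\emph{Transitive case.} Let $K$ be the kernel of a primitive action on $b\ge2$ blocks, so that $|H:K|\le b^e$. The set $\mathcal X$ is a union of at most $tb^e$ orbits of $N\cap K$. Apply rule (b), recursing on $K$ and $N\cap K$.

\emph{Intransitive case.} Let $\Delta$ be the first orbit and $\Delta'=\Omega\setminus\Delta$. Recursively canonize the set of restrictions $\mathcal X|_\Delta$. By rule (a), we may assume that $H$ stabilizes this set. The new group $H$ still contains $N$, and it permutes the set $Q$ of $N$-orbits in $\mathcal X|_\Delta$.

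For each $q\in Q$, let $u$ be the canonical form under $H$ of the strings in $q$. Choose $h_q\in H$ with $u\in q^{h_q}$. The \emph{fiber}
\[\{x|_{\Delta'}\mid x\in\mathcal X^{h_q},\ x|_\Delta=u\}\]
is a union of $t_q$ orbits of $N_u$, where $\sum_qt_q=t$. Recursively canonize it under the action of $H_u$ on $\Delta'$, and call the result $\mathcal Z$. The stabilizer of $u^N$ is $NH_u$. So the \emph{label} $(u,\mathcal Z)$ of $q$ does not depend on the choice of $h_q$.

Consider all $h\in H$ for which $u\in q^h$ and the fiber of $\mathcal X^h$ over $u$ is $\mathcal Z$. Their inverses form a right coset $S_qf_q$, where $S_q=N(H_u)_{\mathcal Z}$ depends only on the label. The labels and cosets determine $\mathcal X$. If $\mathcal X$ is replaced by $\mathcal X^g$, then $q^g$ receives the label of $q$ and the coset $S_qf_qg$. It therefore suffices to canonize this family of labels and cosets.

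First canonize the string of labels on $Q$ by Fact~\ref{f:luks}. By rule (a), we may then assume that $H$ preserves the labels. The group $(\prod_qS_q)\rtimes H$ lies in $\Gamma_d$, and it acts on $Q\times\Omega\times\Omega$ by
\[(q,\alpha,\beta)^{(s_p)_p}=(q,\alpha^{s_q},\beta),\qquad(q,\alpha,\beta)^g=(q^g,\alpha,\beta^g).\]
The orbit of the set $\{(q,\alpha,\alpha^{f_q})\mid q\in Q,\alpha\in\Omega\}$ under $\prod_qS_q$ encodes exactly the family of cosets. Canonize the characteristic string of this set by Fact~\ref{f:luks}, and project the answer to $H$.

\emph{Runtime.} Along any branch of the recursion, the product of the numbers $b$ is at most $n$. So every call receives at most $tn^e$ orbits and spends time $(n+t)^{O(d^2)}$ outside its recursive calls. The depth is $O(n)$.

By induction, the number of leaves is at most $t\sum_O|O|^{2e+1}$, where $O$ ranges over the orbits of $H$ on $\Omega$. In the transitive case, the count is at most $b^e\cdot tb^e\cdot b\,(n/b)^{2e+1}=tn^{2e+1}$. In the intransitive case, we use $\sum_qt_q=t$ and the fact that passing to a subgroup only splits orbits.
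\end{proof}

The next lemma requires only the quotient to lie in $\Gamma_d$. It uses the Frattini argument in the algorithmic form of~\cite{KaLu}.

\begin{lemma}\label{lem:quotient}
Let $R\trianglelefteq G\le\Sym(\Omega)$ with $G/R\in\Gamma_d$, and let $R\le A\le G$. Suppose that strings $y_1,\dots,y_t$ have been canonized under $G$. Then the multiset of orbits $y_i^R$ can be canonized under $A$ in time $(n+t)^{O(d^2)}$.
\end{lemma}
\begin{proof}
By rule (c), each orbit is encoded by a canonical form $y^*$ and a right coset of $G_{y^*}R$. The group $A$ acts by right multiplication on the cosets. It preserves the form $y^*$ and the multiplicity of each orbit. By rule (a), we can treat these two invariants one value at a time. So it suffices to canonize a set of right cosets of one subgroup $S$ with $R\le S\le G$.

We first find $L\le G$ such that $LR=G$ and $L\cap R$ is nilpotent. Start with $L=G$, and suppose that $L\cap R$ has a Sylow subgroup $P$ that is not normal in $L\cap R$. For each generator $g$ of $L$, find $\rho\in L\cap R$ with $P^{g\rho}=P$. The elements $g\rho$ generate a subgroup of $L$ that still maps onto $G/R$. It is proper, because it normalizes $P$. Replace $L$ by this subgroup and repeat. This ends after at most $\log_2n!$ rounds, and then $L\in\Gamma_d$.

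Intersection with $L$ is a bijection from the cosets of $S$ in $G$ to the cosets of $S\cap L$ in $L$. It can be computed by factoring elements in $G=LR$. The action of $A=(A\cap L)R$ on the former cosets corresponds to that of $A\cap L$ on the latter.

Encode a permutation by its graph, a binary string on $\Omega\times\Omega$. Let $(S\cap L)\times(A\cap L)$ act on the two components. The cosets are then orbits of the normal subgroup $(S\cap L)\times1$, and Lemma~\ref{lem:sets} applies.
\end{proof}

\subsection{Grid-Free Groups}
Algorithm~\ref{alg:canon} first canonizes a string under a larger group with a simpler structure, and then descends to $G$.

\begin{algorithm}[t]
\caption{Canonize a string $x$ under a $k$-grid-free group $G$.}\label{alg:canon}
compute the decomposition of Theorem~\ref{thm:structure}\;
\lIf{$r=0$}{canonize $x$ by Fact~\ref{f:luks} and return the result}
for each $j$, recursively canonize every row of $x|_{\Sigma_j}$ under $H_j$\;\label{l:rows}
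for each $j$, canonize $x|_{\Sigma_j}$ under $W_j$\;\label{l:matrix}
canonize $x$ under $\widehat G=(W_1\times\dots\times W_r)\,G$\;\label{l:hat}
canonize $x$ under $G$ and return the result\;\label{l:down}
\end{algorithm}

\medskip\noindent\emph{Description and correctness of Algorithm~\ref{alg:canon}.}
If $r=0$, then $G\in\Gamma_d$. Otherwise, each $H_j$ is a minor of $G$ and hence $k$-grid-free. So Line~\ref{l:rows} is correct by induction.

In Line~\ref{l:matrix}, we use the normal subgroup $N_j\wr\Sym(m_j)$ of $W_j$. To canonize under this subgroup, we canonize each row under $N_j$ by rule (c) and sort the rows. An orbit of this subgroup is a multiset of $N_j$-orbits of rows, and $W_j$ acts on such multisets through $H_j/N_j$. Lemma~\ref{lem:quotient}, with $G=A=H_j$ and $R=N_j$, canonizes the multiset. The converse part of rule (c) combines the two steps. In our running example, this step chooses one of the two simultaneous reflections, rotates each necklace into canonical position, and sorts the necklaces.

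In Line~\ref{l:hat}, part (1) of Theorem~\ref{thm:structure} shows that $G$ normalizes $W=W_1\times\dots\times W_r$. Line~\ref{l:matrix} has canonized $x$ under $W$. We encode the orbit $x^W$ by a shorter string. It has one position for each $\Sigma_j$, whose letter is the canonical form of $x|_{\Sigma_j}$. It also keeps the points outside the sets $\Sigma_j$, with their original letters. Again by part (1), $\widehat G$ acts on these strings by permuting the positions. It acts through $\widehat G/W$, which is a quotient of $G/R$ and lies in $\Gamma_d$. So Fact~\ref{f:luks} and rule (c) canonize $x$ under $\widehat G$.

In Line~\ref{l:down}, the group $R$ is normal in $\widehat G$. Moreover, $\widehat G/R\in\Gamma_d$, because $W/R\in\Gamma_d$ by~\eqref{eq:quotients}. Lemma~\ref{lem:quotient}, applied to $R\le G\le\widehat G$ with $t=1$, canonizes the orbit $x^R$ under $G$. The first part of rule (c) canonizes the images of $x$ under $R$, and its converse part finishes the computation.

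\medskip\noindent\emph{Runtime of Algorithm~\ref{alg:canon}.}
Only Line~\ref{l:rows} recurses. Every row met in the later lines is a known image of a row that has already been canonized. The recursive calls have disjoint domains, and a call that recurses has at least $d$ children. So there are $O(n)$ calls in total, each taking time $n^{O(d^2)}$. Since $d=O(k^4)$, we obtain the following.

\begin{theorem}\label{thm:canon}
Given $k\ge5$, a $k$-grid-free group $G$ of degree $n$ and a string $x$, we can canonize $x$ under $G$ in deterministic time $n^{O(k^8)}$. In particular, within this time we can decide string isomorphism and compute the stabilizer $G_x$.
\end{theorem}

\section{Complete Symmetry Breaking}\label{sec:sat}
We return to SAT. Symmetries that negate variables are included, since the group acts on literals.

\begin{corollary}\label{cor:sat}
Given $k$ and a $k$-grid-free group of symmetries on $n$ variables, a complete predicate can be computed in deterministic time $n^{O(k^8)}$. Each assignment to the original variables has at most one satisfying extension to the auxiliary variables.
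\end{corollary}
\begin{proof}
Fix the group as an input of Algorithm~\ref{alg:canon}. Simulate the algorithm by a Boolean circuit that accepts an assignment $x$ exactly when $x=x^*$. Encode the circuit in CNF, with one auxiliary variable for each gate.
\end{proof}

A class of permutation groups is \emph{minor-closed} if it is closed under taking minors and renaming points. In the following theorem, the groups permute variables.

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal C$ be a minor-closed class of permutation groups.
\begin{enumerate}
\item Suppose that, for some $k\ge5$, the class contains no $k\times k$ grid group. Then string isomorphism, string canonization and the construction of complete predicates take polynomial time for $\mathcal C$.
\item Otherwise, graph isomorphism reduces in polynomial time to isomorphism of binary strings under groups in $\mathcal C$. Moreover, a polynomial-time construction of complete predicates for $\mathcal C$ would put graph isomorphism in $\mathrm{coNP}$.
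\end{enumerate}
\end{theorem}
\begin{proof}
In the first case, all groups in $\mathcal C$ are $k$-grid-free. So Theorem~\ref{thm:canon} and Corollary~\ref{cor:sat} apply.

For the second case, note that a $k\times k$ grid group is determined by its image in $\mathbb Z_2\times\mathbb Z_2$ under the two sign maps. Call this image its \emph{type}. Fixing one row and one column gives a smaller grid minor of the same type. Some type occurs in $\mathcal C$ for infinitely many $k$, and hence for all $k\ge5$. We can write down generators of these groups in polynomial time.

Take two graphs, each with $p\geq3$ vertices and $q$ edges. Pad their incidence matrices with zeros to size $k\times k$, where $k=p+q+2$. Each matrix has two zero rows and two zero columns. Its orbit under a grid group of any type is therefore its orbit under $\Sym(k)\times\Sym(k)$. So the two matrices lie in the same orbit exactly when the graphs are isomorphic.

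For the last claim we argue as in~\cite{ABR}. A certificate of non-isomorphism consists of two group elements that move the matrices to two \emph{distinct} accepted assignments, together with values for the auxiliary variables. Such a certificate exists exactly when the orbits differ.
\end{proof}

\section{Conclusion and Future Work}
Among minor-closed classes of groups, unbounded row-column symmetry is the only obstacle to polynomial-time complete symmetry breaking. Groups that exclude it decompose into nested row groups and quotients without large alternating sections. Our results do not determine the complexity of row-column symmetry itself, which remains tied to graph isomorphism.

The exponent of Algorithm~\ref{alg:canon} depends on $k$ only through Fact~\ref{f:luks} and Lemma~\ref{lem:sets}, which concern groups in $\Gamma_d$. Faster algorithms for these two tasks would carry over to all grid-free groups. We have also not studied how to compute the least $k$ for which a given group is $k$-grid-free.

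Finally, our predicates are far larger than those used in practice. A natural next step is to compute the decomposition of Theorem~\ref{thm:structure} in the instance-quasi-linear setting of~\cite{ASS}, and to find compact encodings for the decompositions that occur in real instances.

\end{document}
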